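\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vd}{\,\mathrm{d}}

\title{A short proof of the Krylov--Safonov estimate\\ for square-root diffusions on the orthant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang and Du proved a H\"older estimate, valid up to the boundary, for diffusions on the orthant with measurable coefficients and a square-root degeneracy on each face. This paper gives a simpler proof of their theorem and of the hitting estimate behind it. One explicit barrier handles all faces and corners, and Vitali's lemma replaces the decomposition and stacking of cubes. Apart from textbook facts, only Krylov's occupation estimate for nondegenerate It\^o processes is quoted.
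\end{abstract}

\section{Introduction}

Let $X=(X_t,\Prob^x)$ be a continuous, time-homogeneous strong Markov process in the orthant $\R^n_+=[0,\infty)^n$, governed by the operator
\begin{equation}\label{eq:L}
\cL=\frac12\sum_{i,j=1}^n a^{ij}(x)\sqrt{x^ix^j}\,\partial_{ij}+\sum_{i=1}^n b^i(x)\,\partial_i ,
\end{equation}
whose coefficients are measurable and locally bounded. By this we mean that under each $\Prob^x$ the process solves the martingale problem for $\cL$. Equivalently, it is a weak solution of
\[
\mathrm{d}X^i_t=b^i(X_t)\vd t+\sqrt{X^i_t}\,\sum\nolimits_k\sigma^{ik}(X_t)\vd W^k_t,\qquad \sigma\sigma^*=a .
\]
Our purpose is to give a short proof of the following theorem of Zhang and Du \cite[Theorem 1.1]{ZD}.

\begin{thm}\label{thm:main}
Let $D$ be a relatively open subset of $\R^n_+$, and let $Q=[0,1)\times D$. Suppose that
\begin{itemize}
\item[\textup{(\textbf{C})}] $a$ is uniformly positive definite near each point of $D$, and, for every $i$, $b^i$ is bounded below by a positive constant near each point of $D\cap\{x^i=0\}$.
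\end{itemize}
Let $u$ and $f$ be bounded Borel functions on $Q$ such that
\begin{itemize}
\item[\textup{(\textbf{U})}] for every $(t,x)\in Q$, with $\tau_Q=\inf\{s\ge0:(t+s,X_s)\notin Q\}$,
\[
u(t+s\wedge\tau_Q,X_{s\wedge\tau_Q})+\int_0^{s\wedge\tau_Q}f(t+r,X_r)\vd r,\qquad s\ge0,
\]
is a $\Prob^x$-martingale.
\end{itemize}
Then for each compact $S\subset Q$ there are $\alpha\in(0,1)$ and $C>0$, determined by $S\subset Q$, $a$ and $b$, such that for all $(t,x),(\bar t,\bar x)\in S$,
\begin{equation}\label{eq:holder}
|u(t,x)-u(\bar t,\bar x)|\le C\big(\|u\|_\infty+\|f\|_\infty\big)\Big(|t-\bar t|^{\alpha/2}+\max_i\big|\sqrt{x^i}-\sqrt{\bar x^i}\big|^\alpha\Big).
\end{equation}
\end{thm}

The norms are suprema over $Q$. Condition (\textbf{U}) presupposes that $u$ has been given values at the exit points, but these values do not enter the estimate.

For nondegenerate diffusions the corresponding result is due to Krylov and Safonov \cite{KS79,KS81}. For the operator \eqref{eq:L}, Athreya, Barlow, Bass and Perkins \cite{ABBP} showed that bounded harmonic functions are continuous, by using the push of the drift away from the faces. Daskalopoulos and Lee \cite{DL} treated equations with measurable coefficients and one degenerate direction. Harnack inequalities at corners are known for Kimura operators, whose coefficients have more regularity and structure \cite{EM,EP}. We know of no proof of Theorem~\ref{thm:main} other than the one in \cite{ZD}.

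That proof, like ours, rests on a lower bound for the probability of hitting a set of positive measure. To move the process, it combines a short-time estimate, a lemma from \cite{ABBP} on the position at an independent random time, and the support theorem. To pass from large sets to small ones, it uses a triadic decomposition of anisotropic cubes, a stacking lemma from \cite{KS81}, a two-case argument at a critical density, and a reduction to a class of regular cubes. We replace these two groups of arguments by two observations.

The first concerns the boundary. The process $\sqrt{X^i}$ has nondegenerate noise, but its drift is singular and may point towards the face. The process $\sqrt{X^i+\eta^2}$ has bounded coefficients, and at every point it has either nondegenerate noise or an inward drift of order $1/\eta$. Either alternative is enough for the classical barrier in a slanted tube, and the alternative may differ from one coordinate to the next. Hence $\sqrt X$ follows any segment in the closed orthant with a probability bounded from below (Lemma~\ref{lem:tube}).

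The second concerns the time lag, which is the reason for stacking cubes. Grow a cylinder backwards in time from a density point of a level set, and stop when the proportion missing from the set first reaches $\delta$. All the smaller cylinders are almost full. Spreading positivity from one of them covers the stopped cylinder except for a slab of proportion $\delta/2$. Measure is thus gained inside the stopped cylinder itself, and Vitali's lemma applies as it does in the elliptic case (Lemma~\ref{lem:measure}).

Besides It\^o's formula and the theorems of Vitali and Lebesgue, we quote only Krylov's upper bound for occupation times of nondegenerate It\^o processes, which \cite{ZD} also uses. In particular, the nondegenerate Krylov--Safonov theorem is not assumed.

Several ingredients are borrowed. The square-root cubes come from \cite{ZD}. The oscillation argument of Section~\ref{sec:holder} and Step 1 of Proposition~\ref{prop:large} are those of Krylov and Safonov, as in \cite{ZD}. The slanted barrier goes back to \cite{KS81} (see \cite[Lemma 2.3]{Ya} for a probabilistic form), and smoothing the square root is a standard device for Bessel processes. Lemma~\ref{lem:measure} is a variant of the ink-spots lemma of \cite{KS81}, and the counting of levels in Section~\ref{sec:hit} is De Giorgi's. Other parabolic arguments of Vitali type appear in \cite{Wa,Ch}. Sen \cite{Sen}, following Mooney \cite{Mo}, has recently avoided coverings altogether for continuous viscosity supersolutions of uniformly parabolic equations; here the operator degenerates and $u$ is only Borel.

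Section~\ref{sec:holder} states the hitting estimate and derives Theorem~\ref{thm:main} from it. Section~\ref{sec:aux} contains the barrier and the covering lemma. Section~\ref{sec:large} treats level sets that almost fill a cylinder, and Section~\ref{sec:hit} proves the hitting estimate.

From now on we use the coordinates $y=\sqrt x=(\sqrt{x^1},\dots,\sqrt{x^n})$ and write $Y=\sqrt X$. The symbol $|y|$ denotes the maximum norm, and $|A|$ denotes Lebesgue measure in the variables $(t,y)$. For $z=(t,\sqrt x)\in\R\times\R^n_+$ we write $\Prob_z$ for $\Prob^x$, and under $\Prob_z$ we put $Z_s=(t+s,Y_s)$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:holder}

For $y_0\in\R^n_+$ and $\rho>0$ let
\[
K(y_0,\rho)=\{y\in\R^n_+:|y-y_0|<\rho\}.
\]
This is a box whose sides have lengths between $\rho$ and $2\rho$. For such a box $K$ and a compact set $\Gamma\subset\R\times\R^n_+$, define the stopping times
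\[
\tau_K=\inf\{s\ge0:Y_s\notin K\},\qquad \gamma_\Gamma=\inf\{s\ge0:Z_s\in\Gamma\}.
\]
The quantitative version of (\textbf{C}) on $K=K(y_0,\rho)$, with a constant $\lambda\ge1$, is
\begin{itemize}
\item[(\textbf{C}$'$)] whenever $\sqrt x\in K$, one has $\lambda^{-1}I\le a(x)\le\lambda I$ and $|b(x)|\le\lambda$, and also $b^i(x)\ge\lambda^{-1}$ for each $i$ with $\sqrt{x^i}\le\rho$.
\end{itemize}

\begin{thm}\label{thm:hit}
Let \textup{(\textbf{C}$'$)} hold on $K=K(y_0,\rho)$, and let $\mu\in(0,1)$. There is $\eps=\eps(n,\lambda,\mu)\in(0,1)$ such that
\[
\Prob_{(t,y)}[\gamma_\Gamma<\tau_K]\ge\eps
\]
whenever $y\in K(y_0,\rho/2)$ and $\Gamma\subset[t,t+\rho^2]\times K$ is compact with $|\Gamma|\ge\mu\rho^{n+2}$.
\end{thm}

\begin{rem}\label{rem:scale}
(1) The process $r^{-2}X_{r^2s}$ is governed by \eqref{eq:L} with coefficients $a(r^2\cdot)$ and $b(r^2\cdot)$. These satisfy (\textbf{C}$'$) on $K(y_0/r,\rho/r)$ with the same $\lambda$.

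(2) Theorem~\ref{thm:hit} contains \cite[Theorem 2.2]{ZD}, where the target occupies a proportion $\mu$ of $[0,\theta\rho^2)\times K$ for the measure $\mathrm{d}t\vd x$. Indeed, the Jacobian $\prod_i2y^i$ is at most $2^n$ times its mean over $K$. Such a target therefore has measure at least $2^{-n}\mu\theta\rho^{n+2}$ in our sense, and we may pass to a compact subset of half that measure.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We express $u$, $f$, $Q$ and $S$ in the variables $(t,y)$. Since $\tau_Q\le1$, Condition (\textbf{U}) gives
\begin{equation}\label{eq:stop}
u(z)=\E_z\Big[u(Z_\tau)+\int_0^\tau f(Z_s)\vd s\Big],\qquad z\in Q,
\end{equation}
for $\tau=\tau_Q$. By the strong Markov property, \eqref{eq:stop} then holds for every stopping time $\tau<\tau_Q$. No path regularity of $u(Z)$ is needed for this.

On a compact subset of $D$, Condition (\textbf{C}) makes $a$ uniformly positive definite, and makes $b^i$ uniformly positive where $x^i$ is small enough. Hence there are $\rho_0\in(0,1]$ and $\lambda\ge1$ such that, for all $(t_0,y_0)\in S$ and $\rho\le\rho_0$, Condition (\textbf{C}$'$) holds on $K=K(y_0,\rho)$ and
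\[
Q_\rho:=[t_0,t_0+\rho^2]\times\overline{K}\subset Q .
\]
Let $m_+$ and $m_-$ be the supremum and infimum of $u$ on $Q_\rho$, and put $\omega(\rho)=m_+-m_-$. After changing the signs of $u$ and $f$ if necessary, we have $u\le(m_++m_-)/2$ on at least half of $[t_0+\rho^2/2,t_0+\rho^2]\times K$. So this inequality holds on a compact subset $\Gamma$ with $|\Gamma|\ge\rho^{n+2}/5$.

Start from $z=(t,y)\in Q_{\rho/3}$ and take $\tau=\gamma_\Gamma\wedge\tau_K\wedge(t_0+\rho^2-t)$. The path stays in $Q_\rho$ up to time $\tau$. By Theorem~\ref{thm:hit}, $Z_\tau\in\Gamma$ with probability at least $\eps=\eps(n,\lambda,1/5)$. Thus \eqref{eq:stop} gives $u(z)\le m_+-\eps\omega(\rho)/2+\rho^2\|f\|_\infty$, and so
\[
\omega(\rho/3)\le\nu\,\omega(\rho)+\rho^2\|f\|_\infty,\qquad \nu:=1-\eps/2\in(1/2,1).
\]
Iteration yields $\omega(3^{-k}\rho_0)\le3\nu^k(\|u\|_\infty+\|f\|_\infty)$. With $\alpha=\log_3(1/\nu)$ it follows that
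\[
\omega(\rho)\le6(\rho/\rho_0)^\alpha\big(\|u\|_\infty+\|f\|_\infty\big),\qquad 0<\rho\le\rho_0 .
\]
Given distinct points $(t_0,y_0)$ and $(t,y)$ of $S$ with $t_0\le t$, put $\rho=\max\{\sqrt{t-t_0},|y-y_0|\}$. If $\rho\le\rho_0$, both points lie in $Q_\rho$. Otherwise we bound the difference of the values of $u$ by $2\|u\|_\infty$. In both cases \eqref{eq:holder} holds with $C=6\rho_0^{-\alpha}$.
\end{proof}

It remains to prove Theorem~\ref{thm:hit}. By Remark~\ref{rem:scale}(1) we may take $\rho=1$. \emph{In the rest of the paper, $K=K(y_0,1)$ and \textup{(\textbf{C}$'$)} holds on $K$.} Constants may depend on $n$ and $\lambda$ without mention, but never on $y_0$.

\section{Auxiliary results}\label{sec:aux}

\subsection{Two estimates for the process}

The next lemma is the only place where the positivity of $b^i$ is used. Its segment may touch the boundary or lie entirely in it.

\begin{lem}\label{lem:tube}
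For each $M\ge1$ there is $p(M)\in(0,1)$ with the following property. Let $0<r\le1$ and $0<T\le Mr^2$. Let $\ell:[0,T]\to\R^n_+$ be affine, with $|\dot\ell|\le M/r$ and $K(\ell(s),r)\subset K$ for all $s$. If $Y$ starts from $\ell(0)$, then
\[
\Prob\big[\,|Y_s-\ell(s)|<r\ \text{ for all } s\in[0,T]\,\big]\ge p(M).
\]
\end{lem}

\begin{proof}
By scaling we may assume that $r=1$. The bounds of (\textbf{C}$'$) then hold in the tube $\{|y-\ell(s)|<1\}$, with $b^i\ge\lambda^{-1}$ where $y^i\le1$. Define
\[
\eta=\frac1{4\lambda(n\lambda+2M)},\qquad \xi^i=\sqrt{x^i+\eta^2},\qquad d^i=\ell^i(s)+2\eta-\xi^i,\qquad h=\frac14-\sum_i(d^i)^2 .
\]
The function $h(s,x)$ is smooth on $[0,T]\times\R^n_+$. Since $y^i\le\xi^i\le y^i+\eta$, the number $d^i$ differs from $\ell^i(s)-y^i$ by at most $2\eta$. As $\eta\le1/(4n+8)$, the compact set $\{h\ge0\}$ lies in the tube, and $h(0,X_0)\ge\frac14-4n\eta^2\ge\frac18$. All the inequalities below are on $\{h\ge0\}$.

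Put $q^i=y^i/\xi^i\in[0,1]$ and $g^i=\sqrt{x^i}\,\partial_ih=q^id^i$. Then
\[
\cL\xi^i=\frac{4b^i-a^{ii}(q^i)^2}{8\xi^i},\qquad\text{and in particular}\quad|\cL\xi^i|\le\frac\lambda\eta .
\]
We claim that, for each $i$,
\begin{equation}\label{eq:key}
d^i\,\cL\xi^i\ge\frac{|d^i|}{8\lambda\eta}-\frac{4\lambda^2}{\eta}\,|g^i| .
\end{equation}
If $q^i\ge1/(2\lambda)$, the right side is at most $-\lambda|d^i|/\eta$, and \eqref{eq:key} follows. If $q^i<1/(2\lambda)$, then $\xi^i=\eta/\sqrt{1-(q^i)^2}\le2\eta$. This gives $d^i\ge0$ and $y^i\le1$. Hence $4b^i-a^{ii}(q^i)^2\ge2/\lambda$ and $\cL\xi^i\ge1/(8\lambda\eta)$, and \eqref{eq:key} follows again.

Let $B=8\lambda^2/\eta$. Using \eqref{eq:key}, the choice of $\eta$, and $|d^i|\ge(d^i)^2$, we find
\begin{align*}
(\partial_s+\cL)h&=\sum_i\Big(2d^i(\cL\xi^i-\dot\ell^i)-\tfrac14a^{ii}(q^i)^2\Big)\\
&\ge n\lambda\sum_i|d^i|-\frac{n\lambda}4-B\sum_i|g^i|\ \ge\ -n\lambda h-B\sum_i|g^i| .
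\end{align*}
Therefore, with $\kappa=n\lambda(2+B^2)$,
\begin{align*}
(\partial_s+\cL)(h^2)&=2h\,(\partial_s+\cL)h+\sum_{i,j}a^{ij}g^ig^j\\
&\ge-2n\lambda h^2+\sum_i\big(\lambda^{-1}|g^i|^2-2Bh|g^i|\big)\ \ge\ -\kappa h^2 .
\end{align*}
Let $\zeta$ be the first zero of $h(s,X_s)$ in $[0,T]$, with $\zeta=\infty$ if there is none. By It\^o's formula, $e^{\kappa s}h(s,X_s)^2$ stopped at $\zeta\wedge T$ is a bounded submartingale. Since $h\le\frac14$, we get $\frac1{64}\le\frac1{16}e^{\kappa M}\,\Prob[\zeta=\infty]$. On the event $\{\zeta=\infty\}$ the path stays in the tube, so we may take $p(M)=e^{-\kappa M}/4$.
\end{proof}

The second estimate is Krylov's inequality \cite[Theorem 2.2.4]{Kr}, stated for indicator functions. We apply it only away from the boundary.

\begin{lem}[Krylov]\label{lem:krylov}
Let $U$ be a continuous adapted process in $\R^n$ started in an open cube of side $2$, and let $\tau$ be its exit time from that cube. Suppose that up to time $\tau$ we have $\mathrm{d}U_s=\beta_s\vd s+\Sigma_s\vd W_s$, with progressively measurable coefficients satisfying $|\beta_s|\le\Lambda$ and $\Lambda^{-1}I\le\Sigma_s\Sigma_s^*\le\Lambda I$. Then, for every Borel set $G\subset\R^{1+n}$,
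\[
\E\int_0^\tau\mathbf 1_G(s,U_s)\vd s\le C_0(n,\Lambda)\,|G|^{1/(n+1)} .
\]
\end{lem}

\subsection{A covering lemma}

For $z=(t,y)\in\R^{1+n}$, $r>0$ and $L\ge2$, put
\begin{align*}
H_r(z)&=\{(t',y')\in\R^{1+n}:0<t-t'<r^2,\ |y'-y|<r\},\\
H_{r,L}(z)&=\{(t',y')\in H_{Lr}(z):t-t'\ge2r^2\}.
\end{align*}
Thus $H_{r,L}(z)$ is $H_{Lr}(z)$ with a slab of proportion $2/L^2$ removed. We say that a Borel set $A$ \emph{$\delta$-fills} $H_r(z)$ if $|H_r(z)\setminus A|\le\delta|H_r(z)|$.

\begin{lem}\label{lem:measure}
Let $\delta\in(0,1)$, $L=2/\sqrt\delta$ and $R>0$. Let $A\subset A'$ be bounded Borel sets in $\R^{1+n}$ such that, for every $z\in A$,
\begin{itemize}
\item[\textup{(i)}] $A$ does not $\delta$-fill $H_R(z)$;
\item[\textup{(ii)}] if $0<r\le R/L$ and $A$ $\delta$-fills $H_r(z)$, then $H_{r,L}(z)\subset A'$.
\end{itemize}
Then $|A'\setminus A|\ge5^{-n-3}\delta|A|$.
\end{lem}

\begin{proof}
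The set $H_r(z)$ is the earlier half of the ball $B_r(z)$ for the metric $\max\{|t-t'|^{1/2},|y-y'|\}$. Since $|B_r(z)|=2^{n+1}r^{n+2}$, Lebesgue's density theorem and Vitali's covering lemma apply to these balls \cite[Chapter 1]{He}.

Let $z\in A$ be a density point of $A$. The ratio $|H_r(z)\setminus A|/|H_r(z)|$ is continuous in $r$, tends to $0$ as $r\to0$, and exceeds $\delta$ at $r=R$. Let $r(z)\in(0,R)$ be the smallest radius at which it equals $\delta$, and write $H(z)=H_{r(z)}(z)$. By minimality, $A$ $\delta$-fills $H_{r(z)/L}(z)$. By (ii), $A'$ misses at most a proportion $2/L^2=\delta/2$ of $H(z)$, whereas $A$ misses exactly a proportion $\delta$. Hence
\[
|H(z)\cap(A'\setminus A)|\ge\tfrac\delta2\,|H(z)| .
\]
Choose countably many disjoint balls $B_{r(z_j)}(z_j)$ whose fivefold dilates cover all such points $z$. Then
\[
|A|\le2\cdot5^{n+2}\sum_j|H(z_j)|\le\frac{4\cdot5^{n+2}}{\delta}\,|A'\setminus A| .\qedhere
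\]
\end{proof}

\section{Hitting probability and large level sets}\label{sec:large}

Fix a compact set $\Gamma\subset\R\times K$, and define the Borel function
\[
v(z)=\Prob_z[\gamma_\Gamma<\tau_K],\qquad z\in\R\times\R^n_+ .
\]
It equals $1$ on $\Gamma$, and the Markov property gives
\begin{equation}\label{eq:super}
v(z)\ge\E_z\big[v(Z_s);\,s<\tau_K\big],\qquad s\ge0 .
\end{equation}

\begin{prop}\label{prop:large}
There are $\delta=\delta(n,\lambda)\in(0,1)$ and, for each $L\ge2$, a constant $c(L)=c(n,\lambda,L)\in(0,1)$ with the following property. Let $m>0$ and $0<r\le1$, and let $z=(t,y)$ satisfy $\min_iy^i\ge2r$ and $K(y,r)\subset K$. If $\{v\ge m\}$ $\delta$-fills $H_r(z)$, then
\[
v(t',y')\ge c(L)\,m
\]
at every $(t',y')\in H_{r,L}(z)$ with $y'\in\R^n_+$ and $K(y',r)\subset K$.
\end{prop}

Note that $y'$, unlike $y$, may lie on the boundary of the orthant.

\begin{proof}
\emph{Step 1: a bound on $F=\{t-r^2\}\times K(y,r/2)$.} Start from $w\in F$ and let $\tau=\tau_{K(y,r)}\wedge r^2$. Then $\tau\le\tau_K$, and $Z_s\in H_r(z)$ for $0<s<\tau$. Lemma~\ref{lem:tube}, with a constant path and radius $r/2$, gives $\E_w\tau\ge p(4)r^2$.

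Up to the exit from $K(y,r)$ we have $Y^i\ge r$ and
\[
\mathrm{d}Y^i=\frac{4b^i-a^{ii}}{8Y^i}\vd s+\frac12\sum\nolimits_k\sigma^{ik}\vd W^k .
\]
So Lemma~\ref{lem:krylov} applies to $U_s=r^{-1}Y_{r^2s}$ with $\Lambda=4\lambda$. For $G=H_r(z)\cap\{v<m\}$, whose measure is at most $2^n\delta r^{n+2}$, it yields
\[
\E_w\int_0^\tau\mathbf 1_G(Z_s)\vd s\le C_0\,(2^n\delta)^{1/(n+1)}r^2\le\tfrac12p(4)r^2 ,
\]
where $\delta$ is chosen so that the last inequality holds. Integrating \eqref{eq:super} over $0<s<r^2$, we obtain
\[
r^2v(w)\ge\E_w\int_0^\tau v(Z_s)\vd s\ge m\Big(\E_w\tau-\E_w\int_0^\tau\mathbf 1_G(Z_s)\vd s\Big)\ge\tfrac12p(4)\,m\,r^2 .
\]

\emph{Step 2: from $(t',y')$ to $F$.} Put $T=t-r^2-t'\in[r^2,L^2r^2]$, and let $\ell$ run affinely from $y'$ to $y$ in time $T$. Then $|\dot\ell|\le L/r$. Moreover $K(\ell(s),r)\subset K$, because $K$ is a product of intervals and each $\ell^i(s)$ lies between $y'^i$ and $y^i$. By Lemma~\ref{lem:tube} with radius $r/2$, the process started from $(t',y')$ satisfies $T<\tau_K$ and $Z_T\in F$ with probability at least $p(4L^2)$. Now \eqref{eq:super} and Step 1 give the assertion with $c(L)=\frac12p(4)p(4L^2)$.
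\end{proof}

\section{Proof of Theorem \ref{thm:hit}}\label{sec:hit}

We may assume that $t=0$, so that $\Gamma\subset[0,1]\times K$ and $|\Gamma|\ge\mu$. Denote the starting point by $(0,y')$, where $y'\in K(y_0,1/2)$. We look for a level set of $v$ that $\delta$-fills a cylinder of definite size.

For $\theta>0$ let
\[
V_\theta=(\theta,1]\times\{y:\operatorname{dist}(y,\R^n\setminus K)>\theta\}.
\]
The complement is taken in $\R^n$, so all points of $V_\theta$ satisfy $\min_iy^i>\theta$. Since the sides of $K$ have length at most $2$, we have $|([0,1]\times K)\setminus V_\theta|\le(n+1)2^n\theta$. Fix $\theta=2^{-n-2}\mu/(n+1)$. Then $|\Gamma\cap V_{2\theta}|\ge\mu/2$.

Take $\delta$ from Proposition~\ref{prop:large}, and put $L=2/\sqrt\delta$ and $c_0=c(L)$. Let $N$ be the least integer greater than $2^{n+1}5^{n+3}/(\delta\mu)$, and let $R=\theta/N$. Define
\[
A_k=\{v\ge c_0^k\}\cap V_{2\theta-kR},\qquad k=0,1,\dots,N .
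\]
These sets increase with $k$ and lie in $V_\theta$, and $\mu/2\le|A_k|\le2^n$. Because $2R\le\theta$, every $(t,y)\in V_\theta$ satisfies $\min_iy^i\ge2r$ and $K(y,r)\subset K$ for all $r\le R$.

If $k<N$ and $z\in A_k$, then $H_R(z)\subset V_{2\theta-(k+1)R}\subset V_\theta$, since $R^2\le R$. Proposition~\ref{prop:large} therefore shows that the pair $A_k\subset A_{k+1}$ satisfies hypothesis (ii) of Lemma~\ref{lem:measure}. If all these pairs also satisfied (i), we would have
\[
2^n\ge\sum_{k=0}^{N-1}|A_{k+1}\setminus A_k|\ge N\,5^{-n-3}\delta\,\frac\mu2>2^n ,
\]
which is impossible. So there are $k<N$ and $z=(t,y)\in A_k$ such that $A_k$, and hence $\{v\ge c_0^N\}$, $\delta$-fills $H_R(z)$.

We have $2R^2\le\theta<t\le1$ and $|y'-y|<2$, so $(0,y')\in H_{R,2/R}(z)$. Also $K(y',R)\subset K$, because $R\le1/2$. One more application of Proposition~\ref{prop:large} gives
\[
\Prob_{(0,y')}[\gamma_\Gamma<\tau_K]=v(0,y')\ge c(2/R)\,c_0^N=:\eps .
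\]
This constant depends only on $n$, $\lambda$ and $\mu$. Theorem~\ref{thm:hit} is proved, and with it Theorem~\ref{thm:main}.\qed

\end{document}
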